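\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\sac}{\sigma_{\rm ac}}
\newcommand{\av}[1]{\langle #1\rangle}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Stability of Absolutely Continuous Spectra
of Quantum Tree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
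\maketitle

\begin{abstract}
Aizenman, Sims and Warzel showed that the absolutely continuous spectrum of
the Laplacian on a regular metric tree persists when the edge lengths are
weakly randomized. We derive their theorem from one second moment estimate.
The Weyl--Titchmarsh function is encoded in a positive $2\times2$ matrix of
rank one, for which the nonlinear tree recursion becomes a linear inequality.
The estimate then follows by computing a mean and a variance.
\end{abstract}

\tableofcontents

\section{Introduction}

On a line, arbitrarily weak disorder typically destroys the absolutely
continuous (AC) spectrum. On a tree it does not. This was first proved by
Klein \cite{Klein} for the discrete Anderson model, and by Aizenman, Sims and
Warzel \cite{ASW} for metric trees with random edge lengths. All the proofs
have to control a nonlinear recursion for a random point of the upper half
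plane, uniformly as the energy approaches the real axis. Our purpose is to
show that in suitable coordinates this is a linear problem, and so to obtain
an elementary proof of the main theorem of \cite{ASW}.

\subsection{Metric trees with random edge lengths}

Let $\T$ be the metric tree whose root has degree one, whose other vertices
have degree $K+1$, and whose edges all have length $L>0$. The edge at the root
is labeled $0$, and the $K$ edges which follow it are labeled $1,\dots,K$.
The deformed tree $\T(\lambda,\omega)$ is the same graph with the lengths
\begin{equation}
 L_e=L\exp(\lambda\omega_e),\qquad \lambda\in[0,1],
\end{equation}
where the $\omega_e$ are independent and identically distributed (iid), with
values in a fixed compact interval. Each edge is identified with $[0,L_e]$,
oriented away from the root.

The Laplacian $-\Delta_{\T(\lambda,\omega)}$ acts as $\psi\mapsto-\psi''$ on
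those $\psi\in\bigoplus_e{\rm H}^2[0,L_e]$ which obey the following
conditions. At each internal vertex, $\psi$ is continuous and its derivative on
the incoming edge is the sum of its derivatives on the outgoing ones (the
Kirchhoff conditions). At the root,
$\cos(\alpha)\psi(0)=\sin(\alpha)\psi'(0)$ with a fixed $\alpha\in[0,\pi)$.
This operator is self-adjoint \cite{Kuch}. For $\lambda=0$ its AC spectrum is
the closure of the union of open bands
\begin{equation}
 \Sigma:=\big\{E>0:\ (K+1)\,|\cos(\sqrt E L)|<2\sqrt K\big\},
\end{equation}
a known fact \cite{Sol} which will be recovered along the way.

\subsection{The main result}

Let $\Leb$ denote Lebesgue measure. The following is Theorem~1.1 of
\cite{ASW}.

\begin{theorem}\label{thm:main}
Let $K\ge2$. For almost all $\omega$ and every interval $I\subset\R$,
\begin{equation}\label{eq:main}
 \lim_{\lambda\to0}\Leb\big(I\cap\sac(-\Delta_{\T(\lambda,\omega)})\big)
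 =\Leb\big(I\cap\sac(-\Delta_\T)\big).
\end{equation}
\end{theorem}

\begin{remarks}\label{rem:main}\leavevmode
\begin{enumerate}
\item For each $\lambda$ the AC spectrum almost surely equals a non-random
set, and the argument in \cite{ASW} establishes \eqref{eq:main} for these sets.
Equivalently, \eqref{eq:main} holds almost surely along any prescribed sequence
$\lambda_n\to0$. The proof of that statement is contained in
Sections~\ref{sec:outline}--\ref{sec:stab}, with standard deterministic facts
supplied in the appendix. Read literally, the theorem asks for more, namely
one null set for uncountably many $\lambda$. Section~\ref{sec:unif} provides
this and is needed for nothing else.

\item The proof in \cite{ASW} combines the harmonicity of a Lyapunov exponent,
estimates on quantiles, and a classification of weak limit laws. A qualitative
form of this method appears in \cite{JLW}. A second approach, due to Froese,
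Hasler and Spitzer \cite{FHS}, bounds moments of a hyperbolic distance. It was
developed in \cite{KLW,AB,DS}, and for metric trees in \cite{AISW}, where the
spectrum is also shown to be purely AC.

\item The shortest previous argument known to us is that of Jak\v{s}i\'c and
Last \cite{JL} for the discrete model, which streamlines one of Drogin and Smart
\cite{DS}. It proceeds by contradiction along sequences. A variance bound
concentrates the hyperbolic distance, quantitative strict convexity makes
independent copies coalesce, a fixed point analysis locates their common value,
and a zero--one law finishes the proof. Here Theorem~\ref{thm:moment} and
Fatou's lemma take the place of all four steps. No strict convexity,
subsequences or limit laws occur, and the constants are explicit.
Section~\ref{sec:ext} treats the discrete model, for a direct comparison.

\item Several ingredients are borrowed. The Weyl--Titchmarsh function on trees
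and the use of its current come from \cite{ASW}. The function $h$ below, its
convexity and the use of its moments go back to \cite{FHS}; see also \cite{AB}.
The trace of our inequality \eqref{eq:lin} is the starting point of the variance
bound in \cite{DS,JL}. Inverting the linearized recursion is, in a different
setting, the idea behind \cite{Klein}. What we believe to be new is to keep the
whole matrix inequality and to close the estimate through its off-diagonal
entry.
\end{enumerate}
\end{remarks}

\section{The structure of the argument}\label{sec:outline}

\subsection{The Weyl--Titchmarsh function and its current}

Let $z=E+i\eta$ with $\eta>0$, and let $\T_e$ be the subtree of
$\T(\lambda,\omega)$ formed by $e$ and all edges beyond it. The next two
propositions are deterministic and standard. They are proved in
Appendix~\ref{app}.

\begin{proposition}\label{prop:WT}
On $\T_e$ there is exactly one ${\rm H}^2$ solution $\psi^e$ of
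$-\psi''=z\psi$ which obeys the Kirchhoff conditions and equals $1$ at the
initial point of $e$. Its derivative at that point, the Weyl--Titchmarsh
function $R_e=R_e(z,\lambda,\omega)$, satisfies
\begin{equation}\label{eq:current}
 \Im R_e=\eta\,\|\psi^e\|^2>0 .
\end{equation}
It is jointly continuous (with the product topology on $\omega$) and
continuously differentiable in $\lambda$. For fixed $z$, both
$(1+|R_e|^2)/\Im R_e$ and $\partial_\lambda R_e$ are bounded in
$(\lambda,\omega)$.
\end{proposition}

\begin{proposition}\label{prop:spec}
The set $\sac(\lambda,\omega):=\sac(-\Delta_{\T(\lambda,\omega)})$ is contained
in $[0,\infty)$. Moreover:
\begin{enumerate}
\item For each $(\lambda,\omega)$, one has
$\lim_{\eta\downarrow0}\Im R_0(E+i\eta)=0$ at almost every
$E\notin\sac(\lambda,\omega)$.
\item A compact set which is disjoint from
$\Sigma':=\overline\Sigma\cup\{(n\pi/L)^2:n=0,1,\dots\}$ is disjoint from
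$\sac(\lambda,\omega)$ for all sufficiently small $\lambda\ge0$, uniformly in
$\omega$.
\end{enumerate}
\end{proposition}

The variables $R_0,\dots,R_K$ have the same distribution, and $R_1,\dots,R_K$
are independent. We denote the average over the forward edges by
\[
 \av{x}:=\frac1K\sum_{f=1}^Kx_f .
\]
By uniqueness, $\psi^0=\psi^0(L_0)\,\psi^f$ on $\T_f$ for $f=1,\dots,K$. Hence
the value and derivative of $\psi^0$ at the far end of the root edge are
$\psi^0(L_0)\,(1,K\av R)$. Put $\tau:=\sqrt K\,\psi^0(L_0)$. Solving the
equation along the root edge, and using \eqref{eq:current}, we get
\begin{equation}\label{eq:rec}
 \binom1{R_0}=\tau\,A(z,L_0)\binom1{\av R},
 \qquad
 \Im R_0\ge|\tau|^2\,\av{\Im R},
\end{equation}
where, with $k=\sqrt z$,
\begin{equation}
 A(z,\ell):=
 \begin{pmatrix}\cos k\ell&-k^{-1}\sin k\ell\\ k\sin k\ell&\cos k\ell\end{pmatrix}
 \begin{pmatrix}K^{-1/2}&0\\0&K^{1/2}\end{pmatrix}.
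\end{equation}

\subsection{Outgoing and incoming waves}

From now on $E\in\Sigma$. The real matrix $A(E,L)$ then has determinant one and
trace in $(-2,2)$, so its eigenvalues $e^{\pm i\phi}$ are not real. Its
eigenvectors can therefore be written as $(1,\Phi)$ and $(1,\overline\Phi)$
with $\Im\Phi>0$. They describe the outgoing and the incoming wave of the
regular tree. Thus
\begin{equation}
 S^{-1}A(E,L)\,S=U:=\diag(e^{i\phi},e^{-i\phi}),\qquad
 S:=\begin{pmatrix}1&1\\ \Phi&\overline\Phi\end{pmatrix},\qquad
 \rho:=e^{2i\phi}\neq1,
\end{equation}
and $S$ and $U$ are continuous in $E\in\Sigma$. The amplitudes of the two waves,
and the current they carry, are
\[
 u_e=\binom{a_e}{b_e}:=S^{-1}\binom1{R_e},\qquad
 y_e:=\frac{\Im R_e}{\Im\Phi}=|a_e|^2-|b_e|^2 .
\]
In terms of $B:=S^{-1}A(z,L_0)\,S$, the relations \eqref{eq:rec} read
\begin{equation}\label{eq:rec2}
 u_0=\tau B\av u,\qquad y_0\ge|\tau|^2\av y .
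\end{equation}

We shall work with the following positive semidefinite matrix of rank one, its
trace, and its off-diagonal entry:
\begin{equation}
 Q_e:=\frac{u_eu_e^*}{y_e},\qquad
 h_e:=\frac{|a_e|^2+|b_e|^2}{y_e},\qquad
 q_e:=\frac{a_e\overline{b_e}}{y_e}.
\end{equation}
Since $y_e=|a_e|^2-|b_e|^2$, they are tied by the identity
\begin{equation}\label{eq:hyp}
 \tr Q_e^2=h_e^2=1+4|q_e|^2 .
\end{equation}
Geometrically, $(h_e,2q_e)$ is the point $R_e$ in the classical hyperboloid
model of the hyperbolic plane. From $b_e=(R_e-\Phi)/(\overline\Phi-\Phi)$ we
also obtain
\begin{equation}\label{eq:h}
 h_e=1+\frac{|R_e-\Phi|^2}{2\Im R_e\,\Im\Phi}
 \ge\frac12\Big(y_e+\frac1{y_e}\Big).
\end{equation}
An upper bound on $h_0$ thus keeps the current away from zero.

\subsection{The recursion as a linear inequality}

\begin{lemma}\label{lem:lin}
In the order of Hermitian matrices,
\begin{equation}\label{eq:lin}
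 Q_0\le B\av QB^*.
\end{equation}
\end{lemma}

\begin{proof}
For $c\in\C^2$, \eqref{eq:rec2} and the Cauchy--Schwarz inequality give
\[
 c^*Q_0c=\frac{|\tau|^2\,|\av{c^*Bu}|^2}{y_0}
 \le\frac{|\av{c^*Bu}|^2}{\av y}
 \le\Big\langle\frac{|c^*Bu|^2}{y}\Big\rangle
 =c^*B\av QB^*c. \qedhere
\]
\end{proof}

The rest of the argument can now be described. For small $\lambda$ and $\eta$
the matrix $B$ is close to the unitary $U$. In mean square, the right side of
\eqref{eq:lin} is then hardly larger than the left, so the inequality is nearly
an equality. Its off-diagonal entry says that $q_0\approx\rho\av q$. But the
map $q\mapsto\rho\av q$ rotates the mean and shrinks the variance, so $q_0$
must be small compared with $h_0$. By \eqref{eq:hyp}, this forces $h_0$ to be
close to $1$.

\section{A second moment bound}\label{sec:moment}

For a random number or matrix $Y$ we write
$\|Y\|_2:=(\E\tr Y^*Y)^{1/2}$. The operator norm of a matrix is denoted by
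$\|\cdot\|$.

\begin{theorem}\label{thm:moment}
Let $E\in\Sigma$, $\eta>0$, and
\[
 \varepsilon:=\sup_\omega\|B-U\|,\qquad
 \kappa:=\min\big\{|1-\rho|,\,1-K^{-1/2}\big\}>0 .
\]
If $18\varepsilon<\kappa^2$, then
$\E\,h_0^2\le(1-18\varepsilon/\kappa^2)^{-1}$.
\end{theorem}

\begin{proof}
Let $N:=\|Q_0\|_2=\|h_0\|_2$, which is finite by Proposition~\ref{prop:WT}, and
let $P:=B\av QB^*$. Since $\|\av Q\|_2\le N$ and $\varepsilon<1/18$,
\[
 \|P\|_2^2\le(1+\varepsilon)^4N^2\le(1+5\varepsilon)N^2,\qquad
 \|P-U\av QU^*\|_2\le3\varepsilon N .
\]
Both $Q_0$ and $P-Q_0$ are positive semidefinite, so
$\tr Q_0(P-Q_0)\ge0$. It follows that
\[
 \|P-Q_0\|_2^2\le\|P\|_2^2-\|Q_0\|_2^2\le5\varepsilon N^2 .
\]
Hence $\|Q_0-U\av QU^*\|_2\le(\sqrt{5\varepsilon}+3\varepsilon)N
\le3\sqrt\varepsilon\,N$. Keeping only the two off-diagonal entries, we find
\begin{equation}\label{eq:upper}
 2\,\|q_0-\rho\av q\|_2^2\le9\varepsilon N^2 .
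\end{equation}

The mean of $q_0-\rho\av q$ is $(1-\rho)\,\E q_0$. By independence
$\Var\av q=K^{-1}\Var q_0$, so by the triangle inequality the standard
deviation of $q_0-\rho\av q$ is at least $1-K^{-1/2}$ times that of $q_0$.
Therefore
\begin{equation}\label{eq:lower}
 \|q_0-\rho\av q\|_2^2\ge\kappa^2\big(|\E q_0|^2+\Var q_0\big)
 =\kappa^2\|q_0\|_2^2 .
\end{equation}
Now \eqref{eq:hyp}, \eqref{eq:lower} and \eqref{eq:upper} yield
$N^2=1+4\|q_0\|_2^2\le1+18\varepsilon\kappa^{-2}N^2$.
\end{proof}

For $E$ in a compact set $J\subset\Sigma$ and $\eta\le1$, the number $\kappa$ is
bounded away from zero, and $\varepsilon=O(\lambda+\eta)$ because $A$ is smooth
and $\omega_0$ is bounded. So there are $\delta>0$ and $C<\infty$ such that
\begin{equation}\label{eq:moment}
 \E\,h_0^2\le1+C(\lambda+\eta)
 \qquad\text{for }E\in J,\ 0\le\lambda\le\delta,\ 0<\eta\le\delta .
\end{equation}

\section{Stability of the AC spectrum under weak disorder}\label{sec:stab}

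\begin{theorem}\label{thm:stab}
For every compact $J\subset\Sigma$ there is $\delta>0$ such that:
\begin{enumerate}
\item For each $\lambda\in[0,\delta]$, almost surely
$\Leb(J\setminus\sac(\lambda,\omega))=0$.
\item The exceptional null set can be chosen independently of
$\lambda\in[0,\delta]$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:stab}(i)]
By \eqref{eq:h} we have $1/y_0\le2h_0$. Thus \eqref{eq:moment} and Fatou's lemma
give
\begin{equation}\label{eq:fatou}
 \E\int_J\liminf_{n\to\infty}\frac1{y_0(E+i/n,\lambda,\omega)}\,dE<\infty .
\end{equation}
Almost surely, then, $\Im R_0(E+i/n)\not\to0$ for almost every $E\in J$. The
claim follows from Proposition~\ref{prop:spec}(i).
\end{proof}

Before turning to part (ii), we deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:stab}]
Exhaust $\Sigma$ by a sequence of compact sets. Theorem~\ref{thm:stab} shows
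that almost surely, for every interval $I$,
\[
 \liminf_{\lambda\to0}\Leb(I\cap\sac(\lambda,\omega))\ge\Leb(I\cap\Sigma).
\]
If $I$ is not bounded above, the right side is infinite. Otherwise
$I\cap[0,\infty)$ has finite measure, and we exhaust its part outside $\Sigma'$
by compact sets. As $\Sigma'\setminus\Sigma$ is countable,
Proposition~\ref{prop:spec}(ii) gives
\[
 \limsup_{\lambda\to0}\Leb(I\cap\sac(\lambda,\omega))\le\Leb(I\cap\Sigma).
\]
In both cases the limit is $\Leb(I\cap\Sigma)$. Applied at $\lambda=0$, the same
two results show that $\sac(-\Delta_\T)$ and $\Sigma$ differ by a null set.
\end{proof}

Along a prescribed sequence $\lambda_n\to0$, this proof uses only part (i) of
Theorem~\ref{thm:stab}. The result in the form established in \cite{ASW} is
therefore proved at this point.

\section{Uniformity in the disorder strength}\label{sec:unif}

To treat all small $\lambda$ at once, we apply the mean and variance
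computation a second time, now to
\[
 X_e:=\frac{h_e}{y_e}\,\partial_\lambda R_e .
\]
Fix a compact $J\subset\Sigma$. In this section, limits and the symbols $o(1)$,
$O(1)$ refer to $(\lambda,\eta)\to(0,0)$ and are uniform in $E\in J$.

\begin{lemma}\label{lem:der}
$\|X_0\|_2=O(1)$.
\end{lemma}

\begin{proof}
\emph{1. Higher moments.} The trace of \eqref{eq:lin} gives
$h_0\le(1+\varepsilon)^2\av h$. Expand the $n$th power and separate the $K$ pure
terms from the mixed ones. By independence and H\"older's inequality,
\[
 \E h_0^n\le(1+\varepsilon)^{2n}
 \Big(K^{1-n}\,\E h_0^n+\big(\E h_0^{n-1}\big)^{n/(n-1)}\Big).
\]
All moments are finite by Proposition~\ref{prop:WT}, so induction from
\eqref{eq:moment} shows that $\E h_0^n=O(1)$ for every $n$. Also
$h_e\to1$ in probability, by \eqref{eq:moment} and $h_e\ge1$. Hence, by
\eqref{eq:h} and \eqref{eq:rec},
\begin{equation}\label{eq:prob}
 R_e\to\Phi,\qquad y_e\to1,\qquad\tau^2\to\overline\rho
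 \qquad\text{in probability.}
\end{equation}

\emph{2. The differentiated recursion.} By \eqref{eq:rec}, $R_0$ is a M\"obius
function of $\av R$, with derivative $\tau^2$ since $\det A=1$. Its partial
derivative in $L_0$ is $z+R_0^2$, since
$\partial_\ell A=\left(\begin{smallmatrix}0&-1\\z&0\end{smallmatrix}\right)A$.
Consequently
\begin{equation}\label{eq:X}
 X_0=\sum_{f=1}^K\theta_fX_f+s,\qquad
 \theta_f:=\frac{\tau^2y_fh_0}{Ky_0h_f},\qquad
 s:=\omega_0L_0\,(z+R_0^2)\,\frac{h_0}{y_0}.
\end{equation}
From $1+|R_0|^2\le\|S\|^2y_0h_0$ we get $|s|\le Ch_0^2$, so $\|s\|_2=O(1)$.

Let $m:=\max_{2\le f\le K}\max\{h_f,1/y_f\}\ge1$. This variable is independent
of $X_1$. The bounds $|\tau|^2/y_0\le1/\av y$ and
$h_0\le(1+\varepsilon)^2\av h$ give
\begin{equation}\label{eq:theta}
 |\theta_1|\le\frac{(1+\varepsilon)^2m^2}{K}\cdot
 \frac{1+(K-1)/h_1}{1+(K-1)/y_1}
 \le(1+\varepsilon)^2m^2\,\frac2{K+1}.
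\end{equation}
The last step uses $y_1\le2h_1$, $h_1\ge1$, and the fact that $(1+t)/(1+t/2)$
increases with $t$. By \eqref{eq:prob}, $m\to1$ and
$\theta_1\to\overline\rho/K$ in probability. As $m\le2K\av h$, Step~1 upgrades
both limits to convergence in every ${\rm L}^p$, $p<\infty$. The same holds for
the other $\theta_f$, by symmetry.

\emph{3. Mean and second moment.} Let $M:=\|X_0\|_2$, which is finite by
Proposition~\ref{prop:WT}. The variables $X_1,\dots,X_K$ are independent and
distributed like $X_0$. Taking expectations in \eqref{eq:X} gives
$\E X_0=\overline\rho\,\E X_0+o(1)M+O(1)$, whence $|\E X_0|\le o(1)M+O(1)$.
Moreover,
\[
 \E|\theta_fX_f|^2\le\Big(\frac4{(K+1)^2}+o(1)\Big)M^2,\qquad
 \E\big[\theta_fX_f\,\overline{\theta_gX_g}\,\big]
 =\frac{|\E X_0|^2}{K^2}+o(1)M^2\quad(f\ne g).
\]
The first estimate follows from \eqref{eq:theta} and the independence of $m$ and
$X_1$. The second follows from the Cauchy--Schwarz inequality, because
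$\|X_fX_g\|_2=M^2$ and $\|\theta_f\overline{\theta_g}-K^{-2}\|_2\to0$. Summing
over $f,g$ and returning to \eqref{eq:X}, we obtain
\[
 M\le\Big(\frac{2\sqrt K}{K+1}+o(1)\Big)M+O(1).
\]
This proves the lemma, since $2\sqrt K<K+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}(ii)]
By \eqref{eq:h}, $|\partial_\lambda(1/y_0)|\le2|X_0|/\Im\Phi$. Hence
\[
 \E\sup_{0\le\lambda\le\delta}\frac1{y_0}
 \le2\,\E h_0\big|_{\lambda=0}+\frac2{\Im\Phi}\int_0^\delta\E|X_0|\,d\lambda .
\]
For small $\delta$, the right side is bounded uniformly in $E\in J$ and
$0<\eta\le\delta$, by \eqref{eq:moment} and Lemma~\ref{lem:der}. Thus
\eqref{eq:fatou} holds with $1/y_0$ replaced by its supremum over
$\lambda\in[0,\delta]$, and we conclude as in part (i).
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{The discrete Anderson model}

For a bounded iid potential $\lambda V$ on the rooted tree, the forward Green
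functions obey $\Gamma_0=(\lambda V_0-z-K\av\Gamma)^{-1}$. They satisfy
\eqref{eq:rec}, in place of the $R_e$, with
\[
 \tau=\sqrt K\,\Gamma_0,\qquad
 A=\frac1{\sqrt K}\begin{pmatrix}\lambda V_0-z&-K\\1&0\end{pmatrix}.
\]
At $\lambda=\eta=0$ this matrix has determinant one, and its trace lies in
$(-2,2)$ when $|E|<2\sqrt K$. The recursion and the bound $|\Gamma_e|\le1/\eta$
show that $h_0$ is bounded for fixed $z$. So Theorem~\ref{thm:moment} applies
without change, and \eqref{eq:moment} holds on compact subsets of
$(-2\sqrt K,2\sqrt K)$. This contains the stability statement of
\cite[Section~2.2]{JL}.

\subsection{Correlated disorder}

In Sections~\ref{sec:outline}--\ref{sec:stab}, independence served only to bound
$\Var\av q$. Suppose instead that the disorder has the same law on all forward
subtrees, and that its joint law on two disjoint ones dominates $c>0$ times the
product law. This is a weak correlation condition of the kind used in
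\cite{ASW05}. Then $\E|q_f-q_g|^2\ge2c\Var q_0$ for distinct
$f,g\in\{1,\dots,K\}$, and so
\[
 \Var\av q=\Var q_0-\frac1{2K^2}\sum_{f,g=1}^K\E|q_f-q_g|^2
 \le\Big(1-c\,\frac{K-1}K\Big)\Var q_0 .
\]
Theorem~\ref{thm:moment}, with a smaller $\kappa$, and
Theorem~\ref{thm:stab}(i) therefore remain valid.

\appendix
\section{Appendix: Deterministic facts about metric trees}\label{app}

Let $H=H(\lambda,\omega)\ge0$ be the Laplacian with the Dirichlet condition
$\alpha=0$. It is the operator of the form $\int|\psi'|^2$ on the space
$\mathcal V$ of continuous functions which vanish at the root and have
$\psi,\psi'\in{\rm L}^2$ \cite{Kuch}. Rescaling each edge to $[0,L]$ makes
$\mathcal V$ a fixed Hilbert space, with the ${\rm H}^1$ norm of $\T$. The form
of $H-z$ becomes
\begin{equation}\label{eq:form}
 \mathfrak b(v,w)=\sum_e\int_0^L
 \big(e^{-\lambda\omega_e}\,\overline{v_e'}\,w_e'
 -z\,e^{\lambda\omega_e}\,\overline{v_e}\,w_e\big)\,dx .
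\end{equation}
Let $F=F(z,\lambda,\omega)$ be the bounded operator on $\mathcal V$ which
represents $\mathfrak b$. The norm of $\mathcal V$ is equivalent to
$\|(H+1)^{1/2}\cdot\|$, uniformly in $(\lambda,\omega)$. By the spectral theorem,
$F$ is thus invertible if and only if $z\notin\sigma(H)$, and in that case
\begin{equation}\label{eq:Finv}
 \|F^{-1}\|\le C\sup_{t\in\sigma(H)}\frac{1+t}{|t-z|}.
\end{equation}

\subsection{Construction of the Weyl--Titchmarsh function}

\begin{proof}[Proof of Proposition~\ref{prop:WT}]
It suffices to consider $e=0$. The difference of two solutions lies in
$\ker(H-z)=\{0\}$, which gives uniqueness. For existence, fix a smooth $\chi$ on
the rescaled root edge, with $\chi(0)=1$ and vanishing near the far end, and
extend it by zero. Let $g\in\mathcal V$ represent $\mathfrak b(\cdot,\chi)$, and
put $\psi:=\chi-F^{-1}g$. Then $\mathfrak b(v,\psi)=0$ for all $v\in\mathcal V$,
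which is the weak form of the equation and of the Kirchhoff conditions. So
$\psi$, scaled back, is the required solution.

Integration by parts on the root edge gives $R_0=-\mathfrak b(\chi,\psi)$. This
equals $-\mathfrak b(\psi,\psi)$ because $\psi-\chi\in\mathcal V$, and taking
imaginary parts yields \eqref{eq:current}. With $\ell>0$ a lower bound on the
edge lengths, it follows that
\[
 \Im R_0\ge\eta\int_0^\ell\big|\cos kx+R_0\,k^{-1}\sin kx\big|^2dx
 \ge c(z)\,(1+|R_0|^2),
\]
where $c(z)>0$ because $\cos kx$ and $\sin kx$ are linearly independent.

By \eqref{eq:form}, $F$ and $g$ are strongly continuous in $(z,\lambda,\omega)$.
They are also continuously differentiable in $\lambda$ in norm, with derivatives
bounded in $(\lambda,\omega)$. By \eqref{eq:Finv} these properties pass to
$F^{-1}$, and hence to $R_0=-\mathfrak b(\chi,\chi-F^{-1}g)$.
\end{proof}

\subsection{Location of the AC spectrum}

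\begin{proof}[Proof of Proposition~\ref{prop:spec}]
By Proposition~\ref{prop:WT}, the difference of the resolvents for two values
of $\alpha$ has range in $\C\psi^0$. Self-adjoint operators whose resolvents
differ by a trace class operator have unitarily equivalent AC parts (the
Kuroda--Birman theorem \cite[Thm.~XI.9]{RS}). Hence
$\sac(\lambda,\omega)=\sac(H)\subset[0,\infty)$.

(i) Write $\psi_z$ for $\psi^0$ at the parameter $z$. The function
$\psi_z-\psi_i$ lies in the domain of $H$, and
$(H-z)(\psi_z-\psi_i)=(z-i)\psi_i$. So $\psi_z=(H-i)(H-z)^{-1}\psi_i$. If $\mu$
is the spectral measure of $\psi_i$, then \eqref{eq:current} becomes
\[
 \Im R_0(E+i\eta)=\int\frac{\eta}{(t-E)^2+\eta^2}\,(1+t^2)\,\mu(dt).
\]
By Fatou's theorem on Poisson integrals \cite{Duren}, this converges for almost
every $E$ to $\pi(1+E^2)\,d\mu_{\rm ac}/dE$. That density vanishes almost
everywhere outside $\sac(H)$.

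(ii) We first check that $\sigma(H)\subset\Sigma'$ for $\lambda=0$, by the usual
reduction to the discrete graph (cf.\ \cite{Cat}). Let $E=k^2>0$ lie outside
$\Sigma'$, and let $\varphi\in{\rm L}^2(\T)$. As $\sin kL\neq0$, we can solve
$-w''-Ew=\varphi$ on each edge with zero boundary values, and
$\|w\|_{{\rm H}^2}\le C\|\varphi\|$. Given a square summable function $c$ on the
vertices which vanishes at the root, add to $w$ the function
\[
 \frac{c(v)\sin k(L-x)+c(v')\sin kx}{\sin kL}
\]
on the edge from $v$ to $v'$. The Kirchhoff conditions for the sum take the form
\[
 \big(\mathcal A-(K+1)\cos kL\big)\,c=d,
\]
where $d\in\ell^2$ is determined by $w$, and $\mathcal A$ is the adjacency
operator on the internal vertices. Copying the value at each vertex to its $K$
children is an operator of norm $\sqrt K$, and $\mathcal A$ is the sum of this
operator and its adjoint. So $\|\mathcal A\|\le2\sqrt K<(K+1)|\cos kL|$, and the
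equation can be solved for $c$. The self-adjoint operator $H-E$ is therefore
onto, which means that $E\notin\sigma(H)$.

For $E$ in a compact set disjoint from $\Sigma'$, the operators $F(E,0,\omega)$
do not depend on $\omega$ and, by the above, have uniformly bounded inverses. By
\eqref{eq:form}, $\|F(E,\lambda,\omega)-F(E,0,\omega)\|\le C\lambda$ on that
set. Hence $F(E,\lambda,\omega)$ is invertible for small $\lambda$, uniformly in
$E$ and $\omega$, and so $E\notin\sigma(H(\lambda,\omega))$.
\end{proof}

\end{document}
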